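\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak g}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\kalg}{k\text{-}\mathbf{alg}}
\newcommand{\Ralg}{R\text{-}\mathbf{alg}}
\DeclareMathOperator{\Ctd}{Ctd}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{blank}[theorem]{}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\'Etale descent of derivations by means of a connection}
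\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neher and Pianzola determined the derivations of an \'etale twisted form of a
perfect algebra with values in a dimodule. We deduce their theorem from a
single derivation, the trivial connection of the untwisted algebra
(Theorem~\ref{main}). The proof needs no base change theorem for centroids,
and no finiteness or flatness over the ground ring. One further step shows
that their decomposition holds without the retraction on which their
construction depends (Theorem~\ref{conn}).
\end{abstract}

\maketitle

\section*{Introduction}
Let $\g$ be a complex simple Lie algebra of finite dimension. A multiloop
algebra $\mathcal L$ based on $\g$ is a Lie algebra over a Laurent polynomial
ring $R$ that becomes $\g\ot_{\mathbb C}S$ over a finite \'etale extension
$S/R$. To build an affine or extended affine Lie algebra from $\mathcal L$ one
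needs its $\mathbb C$-linear derivations, and so one asks how many of these
fail to be $R$-linear. The answer is due to Block \cite{Bl} and
Benkart--Moody \cite{BM} for untwisted algebras, and to Azam \cite{Az} for
multiloop algebras. Pianzola \cite{P} obtained it by \'etale descent, under a
condition on the defining cocycle.

Neher and Pianzola \cite[Th.~2.7]{NP} went on to allow arbitrary coefficients.
Let $B$ be an $R$-algebra that an \'etale covering $S/R$ turns into
$A\ot_kS$, with $A$ a perfect $k$-algebra, and let $N$ be a dimodule over $B$
with a retraction $\pi\colon N\ot_RS\to N$. Under finiteness and flatness
assumptions they prove
\[
 \Der_k(B,N)\simeq \Der_R(B,N)\oplus\Der_k\big(R,\Ctd_k(B,N)\big),
\]
with an explicit splitting. They first split the untwisted case by computing
with centroid-valued derivations. They then descend finite presentation to
$B$, use it to identify the centroid over $S$ with the base change of the
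centroid over $R$, and return to $B$ through two restriction maps.

Our proof rests on the remark that one derivation does the work for all
coefficients at once. It has three steps.\smallskip

(a) The centroid $\Ctd_k(B,N)$ is the module of dimodule morphisms $B\to N$.
A derivation $\de$ of $R$ into it is therefore just a morphism
$\hat\de\colon B\ot_R\Om_{R/k}\to N$.\smallskip

(b) The map $\nabla_0=\Id_A\ot d\colon A\ot_kS\to A\ot_k\Om_{S/k}$ is a
derivation. Since $S/R$ is \'etale, its target is
$(B\ot_R\Om_{R/k})\ot_RS$.\smallskip

(c) The derivation of $B$ that lifts $\de$ is
$\pi\circ(\hat\de\ot\Id_S)\circ\nabla_0|_B$.\smallskip

A morphism can always be tensored with $S$. Thus the base change theorem for
centroids \cite[Lemma~1.11]{NP} drops out, together with the descent of finite
presentation and the finiteness and flatness assumptions over $k$. The
untwisted computation \cite[Lemma~2.2]{NP} shrinks to the Leibniz rule for
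$d$, and the splitting is checked in one line. All five parts of the theorem
follow, with the same maps as in \cite{NP}.

The retraction $\pi$ need not exist for a general \'etale covering. In
\ref{sec:nopi} we show that, for $A$ finitely presented as in \cite{NP}, one
can instead correct $\nabla_0$ by an $R$-linear derivation. This gives the
decomposition for every \'etale covering and every $N$.

Dimodules, the maps occurring in the theorem, and the use of $\pi$ come from
\cite{NP}. Restricting $\Id_A\ot\partial$ to a form, for a derivation
$\partial$ of $S$, is the idea of \cite{P}. Splitting sequences of this kind
by connections goes back to Atiyah \cite{At}, and \ref{sec:nopi} is an
elementary version of the familiar vanishing of his obstruction over an affine
base. For Lie algebras, Kuttler and Pianzola \cite{KP} constructed a module of
differentials that represents derivations and studied it under \'etale base
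change, and Atiyah's construction is adapted to this setting in \cite{KPQ}.
We have not compared these two papers with ours in detail, and claim no
priority over them for the Lie case of Theorem~\ref{conn}.\medskip

We fix a commutative unital ring $k$ and write $\kalg$ for the category of
commutative associative unital $k$-algebras. Any other algebra is simply a
module with a bilinear product. It is \emph{perfect} if each of its elements
is a sum of products. For $R\in\kalg$ we write $d\colon R\to\Om_R=\Om_{R/k}$
for the universal derivation, so that $\Der_k(R,P)=\Hom_R(\Om_R,P)$ for every
$R$-module $P$. If $S\in\Ralg$, then $P_S=P\ot_RS$, whereas $A_S=A\ot_kS$ for
the $k$-algebra $A$. No result of \cite{NP} is used in Sections~1 and~2.

\section{Dimodules}

Let $R\in\kalg$ and let $B$ be an $R$-algebra. A \emph{$(B,R)$-dimodule} is an
$R$-module $N$ with two $R$-bilinear actions $B\times N\to N$ and
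$N\times B\to N$, subject to no further axiom. A \emph{morphism} is an
$R$-linear map that commutes with both actions. The morphisms $M\to N$ form an
$R$-module $\Hom_B(M,N)$.

The algebra $B$ is itself a dimodule. For any $R$-module $P$ so is $N\ot_RP$,
with $B$ acting on the first factor. If $S\in\Ralg$, then $N_S$ is a
$(B_S,S)$-dimodule, and a morphism $f$ yields a morphism $f_S=f\ot\Id_S$.

\subsection{Derivations}
We write $\Der_k(B,N)$ for the $R$-module of $k$-linear maps $D\colon B\to N$
with $D(xy)=D(x)\cdot y+x\cdot D(y)$, and $\Der_R(B,N)$ for the $R$-linear
ones. A derivation followed by a morphism is again a derivation. We regard
$\Hom_k(B,N)$ as an $R$-bimodule by $(r\cdot f)(b)=rf(b)$ and
$(f\cdot r)(b)=f(rb)$, and we put $[f,r]=f\cdot r-r\cdot f$.

\subsection{Centroids}
The \emph{centroid} $\Ctd_k(B,N)$ consists of the $k$-linear maps
$\chi\colon B\to N$ with $\chi(xy)=\chi(x)\cdot y=x\cdot\chi(y)$ for all
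$x,y\in B$.

\begin{lemma}\label{adj}
If $B$ is perfect, then $\Ctd_k(B,N)=\Hom_B(B,N)$, and the formula
$\hat\de(b\ot dr)=\de(r)(b)$ defines an isomorphism of $R$-modules
\[
 \Der_k\big(R,\Ctd_k(B,N)\big)\xrightarrow{\ \sim\ }\Hom_B(B\ot_R\Om_R,N),
 \qquad \de\mapsto\hat\de .
\]
\end{lemma}

\begin{proof}
A centroidal map $\chi$ is $R$-linear because
$\chi(r(xy))=(rx)\cdot\chi(y)=r\chi(xy)$. This is the first claim. The left
side is therefore $\Hom_R(\Om_R,\Hom_B(B,N))$, and the second claim is the
tensor--Hom adjunction.
\end{proof}

\section{Derivations of twisted forms}

\subsection{The map $\eta$}
Here and in \ref{sec:untw}, $B$ is an $R$-algebra and $N$ is a
$(B,R)$-dimodule.

\begin{prop}\label{eta}
For perfect $B$, the rule $\eta_B(D)(r)=[D,r]$ defines an exact sequence of
$R$-modules
\[
 0\to\Der_R(B,N)\to\Der_k(B,N)\xrightarrow{\ \eta_B\ }
 \Der_k\big(R,\Ctd_k(B,N)\big).
\]
\end{prop}

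\begin{proof}
In $[D,r](xy)=D((rx)y)-rD(xy)$ the terms containing $D(y)$ cancel, leaving
$[D,r](x)\cdot y$. Symmetrically, $[D,r](xy)=x\cdot[D,r](y)$. The map
$r\mapsto[D,r]$ is a derivation, since
$[D,rr']=[D,r]\cdot r'+r\cdot[D,r']$, and it is zero exactly when $D$ is
$R$-linear.
\end{proof}

\subsection{Connections and the untwisted case}\label{sec:untw}

\begin{definition}
A \emph{connection} on the $R$-algebra $B$ is a derivation
$\nabla\in\Der_k(B,B\ot_R\Om_R)$ such that $[\nabla,r](b)=b\ot dr$ for all
$r\in R$ and $b\in B$.
\end{definition}

\begin{lemma}\label{sect}
If $B$ is perfect and $\nabla$ is a connection on $B$, then
$\de\mapsto\hat\de\circ\nabla$ is an $R$-linear section of $\eta_B$.
\end{lemma}

\begin{proof}
As $\hat\de$ is a morphism, $\hat\de\circ\nabla$ is a derivation and
$[\hat\de\circ\nabla,r](b)=\hat\de(b\ot dr)=\de(r)(b)$.
\end{proof}

\begin{example}\label{untw}
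For a $k$-algebra $A$ and $S\in\kalg$, the map
\[
 \nabla_0=\Id_A\ot d\colon A_S\to A\ot_k\Om_S=A_S\ot_S\Om_S
\]
is a connection on the $S$-algebra $A_S$. Indeed, both axioms amount to
$d(ss')=s'\,ds+s\,ds'$. If $A$ is perfect, then for any $(A_S,S)$-dimodule
Lemma~\ref{sect} gives a section $\si_S$ of $\eta_S:=\eta_{A_S}$, namely
\begin{equation}\label{sigmaS}
 \si_S(\de)=\hat\de\circ\nabla_0,\qquad\text{that is,}\qquad
 \si_S(\de)(a\ot s)=\de(s)(a\ot1).
\end{equation}
\end{example}

\subsection{The twisted case}\label{sec:tw}

\begin{blank}\label{hyp}
We work under the following assumptions.
\begin{enumerate}
\item[(H1)] $A$ is a perfect $k$-algebra.
\item[(H2)] $R\in\kalg$, and $S\in\Ralg$ is \'etale and faithfully flat.
\item[(H3)] $B$ is an $R$-algebra, and $B_S$ is identified with $A_S$ as an
$S$-algebra.
\item[(H4)] $N$ is a $(B,R)$-dimodule.
\item[(H5)] $\pi\colon N_S\to N$ is a morphism of $(B,R)$-dimodules.
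\end{enumerate}
These are the assumptions of \cite[2.4]{NP}, except that we do not ask $A$ to
be finitely presented or $R$ to be flat over $k$.
\end{blank}

By faithful flatness every $R$-module $P$ embeds in $P_S$
\cite[I, \S3.5, Prop.~9]{Bo}. In particular $B$ is perfect, because its
quotient by the span of products vanishes over $S$.

Since $S/R$ is \'etale, a $k$-derivation $\partial$ of $R$ into an $S$-module
$P$ extends uniquely to $S$. Equivalently, $\Om_S=\Om_R\ot_RS$
\cite[Ch.~0, 20.5.8]{EGA}.\footnote{Make the square-zero extension $S\oplus P$
an $R$-algebra by $r\mapsto(r,\partial r)$. The extensions of $\partial$
correspond to the $R$-algebra sections of $S\oplus P\to S$, and by the
infinitesimal lifting property there is exactly one.} Hence
$A_S\ot_S\Om_S=(B\ot_R\Om_R)_S$ as dimodules, and $\nabla_0$ restricts to a
derivation
\begin{equation}\label{key}
 D_0=\nabla_0|_B\colon B\to(B\ot_R\Om_R)_S,\qquad
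 [D_0,r](b)=b\ot dr\in B\ot_R\Om_R .
\end{equation}

It remains to name the maps in the theorem. Using Lemma~\ref{adj} over $R$ and
over $S$, define
\begin{equation}\label{epsN}
 \eps_N\colon\Der_k\big(R,\Ctd_k(B,N)\big)\to
 \Der_k\big(S,\Ctd_k(A_S,N_S)\big),\qquad
 \widehat{\eps_N(\de)}=\hat\de_S .
\end{equation}
Then $\eps_N(\de)$ is the unique derivation of $S$ that extends
$r\mapsto\de(r)_S$, so $\eps_N$ is the map of that name in \cite{NP}. For
$f\in\Hom_k(A_S,N_S)$ and $\de\in\Der_k(S,\Ctd_k(A_S,N_S))$ put
\[
 \rho(f)=\pi\circ f|_B,\qquad \tilde\rho(\de)=\rho\circ\de|_R .
\]

\begin{theorem}[{Neher--Pianzola \cite[Th.~2.7]{NP}}]\label{main}
Assume {\rm (H1)--(H5)}, and for {\rm (d)} and {\rm (e)} assume that $\pi$ is
the identity on $N$.\smallskip

{\rm (a)} The map $\rho$ sends $\Der_k(A_S,N_S)$ into $\Der_k(B,N)$ and
$\Ctd_k(A_S,N_S)$ into $\Ctd_k(B,N)$.\smallskip

{\rm (b)} The map $\rho$, and in particular its restriction to the centroid,
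is a homomorphism of $R$-bimodules.\smallskip

{\rm (c)} The map $\tilde\rho$ takes values in $\Der_k(R,\Ctd_k(B,N))$, and
$\eta_B\circ\rho\circ\si_S=\tilde\rho$.\smallskip

{\rm (d)} The map $\si=\rho\circ\si_S\circ\eps_N$ is an $R$-linear section of
$\eta_B$. Consequently
\begin{equation}\label{dec}
 \Der_k(B,N)\simeq\Der_R(B,N)\oplus\Der_k\big(R,\Ctd_k(B,N)\big).
\end{equation}

{\rm (e)} In the diagram
\[
\xymatrix@C=1.4pc{
0\ar[r]&\Der_S(A_S,N_S)\ar[r]
 &\Der_k(A_S,N_S)\ar@<-.6ex>[r]_-{\eta_S}\ar[d]_{\rho}
 &\Der_k\big(S,\Ctd_k(A_S,N_S)\big)\ar@<-.6ex>[l]_-{\si_S}
   \ar@<.8ex>[d]^{\tilde\rho}\ar[r]&0\\
0\ar[r]&\Der_R(B,N)\ar[r]
 &\Der_k(B,N)\ar@<-.6ex>[r]_-{\eta_B}
 &\Der_k\big(R,\Ctd_k(B,N)\big)\ar@<-.6ex>[l]_-{\si}
   \ar@<.8ex>[u]^{\eps_N}\ar[r]&0}
\]
the rows are exact and split by $\si_S$ and $\si$. Moreover
$\eta_B\circ\rho=\tilde\rho\circ\eta_S$ and $\tilde\rho\circ\eps_N=\Id$.
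\end{theorem}

\begin{proof}
The map $\rho$ restricts to the $R$-subalgebra $B$ and then composes with the
morphism $\pi$. Each of these operations preserves derivations, centroidal
maps and the two actions of $R$. This proves (a) and (b). It follows that
$\tilde\rho(\de)$ is a derivation into $\Ctd_k(B,N)$ and that
$[\rho(D),r]=\rho([D,r])$, which says $\eta_B\circ\rho=\tilde\rho\circ\eta_S$.
Composing with $\si_S$ gives (c).

By \eqref{sigmaS} and \eqref{epsN} we have
$\si(\de)=\pi\circ\hat\de_S\circ D_0$. This is a derivation, it is $R$-linear
in $\de$, and by \eqref{key}
\[
 [\si(\de),r](b)=\pi\big(\hat\de_S(b\ot dr)\big)=\pi\big(\de(r)(b)\big)
 =\de(r)(b).
\]
With Proposition~\ref{eta} this proves (d). The only part of (e) not yet
shown is $\tilde\rho\circ\eps_N=\Id$, and by (c) the left side is
$\eta_B\circ\si$.
\end{proof}

\begin{rem}\label{norm}
The condition $\pi|_N=\Id$ is not written in \cite[2.4(vi)]{NP}. It holds for
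the maps constructed in \cite[Lemma~2.8]{NP}, and it cannot be omitted from
(d), as $\pi=0$ shows. It is a real restriction on the covering. For example,
let $k$ be a field, $A=k$, $R=B=N=k[t]$ and
$S=R[t^{-1}]\times R[(t-1)^{-1}]$. No nonzero polynomial is divisible by all
powers of $t$, or by all powers of $t-1$. Hence $\Hom_R(S,R)=0$, and $\pi=0$
is the only choice.
\end{rem}

\subsection{Dispensing with the retraction}\label{sec:nopi}
The decomposition \eqref{dec} does not mention $\pi$. We now prove it under
the remaining assumptions of \cite{NP} alone. This is the only place where a
finiteness condition enters.

\begin{theorem}\label{conn}
Let $A$ be a $k$-algebra that is finitely presented as a $k$-module, and
assume {\rm (H2)} and {\rm (H3)}. Then $B$ has a connection. If $A$ is
perfect, then for every $(B,R)$-dimodule $N$ the map $\eta_B$ has an
$R$-linear section, natural in $N$, and \eqref{dec} holds.
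\end{theorem}

\begin{proof}
Put $M=B\ot_R\Om_R$, and let $Q$ be the cokernel of $R\to S$. The module $Q$
is flat, since $\Tor_1^R(P,Q)=\Ker(P\to P_S)=0$ for all $P$. The module $B$ is
finitely presented, since $B_S$ is and finite presentation descends along
faithfully flat extensions \cite[I, \S3.6, Prop.~11]{Bo}.

For finitely presented $P$ we have
$\Hom_R(P,M)\ot_RQ=\Hom_R(P,M\ot_RQ)$, because both sides are left exact in
$P$ and they agree for $P=R^n$. Now $\Der_R(B,M)$ is the kernel of the map
$\Hom_R(B,M)\to\Hom_R(B\ot_RB,M)$ that sends $f$ to
$x\ot y\mapsto f(xy)-f(x)\cdot y-x\cdot f(y)$. Tensoring with $Q$ preserves
kernels, so
\[
 \Der_R(B,M)\ot_RQ=\Der_R(B,M\ot_RQ).
\]

Let $q\colon M_S\to M\ot_RQ$ be the projection. It is a morphism with kernel
$M$. By \eqref{key}, which does not use perfectness, the derivation
$q\circ D_0$ is $R$-linear. It is therefore a finite sum
$\sum_iE_i\ot\bar s_i$, with $E_i\in\Der_R(B,M)$ and $\bar s_i$ the class of
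some $s_i\in S$. Put
\[
 \nabla(b)=D_0(b)-\sum_iE_i(b)\ot s_i .
\]
This derivation takes values in $\Ker q=M$, and $[\nabla,r]=[D_0,r]$ because
the $E_i$ are $R$-linear. So $\nabla$ is a connection. The last assertion
follows from Lemma~\ref{sect} and Proposition~\ref{eta}.
\end{proof}

\section{Applications}

We keep the assumptions of Theorem~\ref{conn} and fix a connection $\nabla$
on $B$.

\subsection{Algebra derivations}
Let $\partial\in\Der_k(R)$ correspond to the linear form
$\lambda\colon\Om_R\to R$. Then $D=(\Id_B\ot\lambda)\circ\nabla$ is a
derivation of $B$ with $D(rb)=rD(b)+\partial(r)b$. Thus every derivation of
$R$ lifts to $B$, whether or not $A$ is perfect. When $k$ and $R$ are fields,
this recovers a result of Michel and Sahu \cite[Cor.~2.3.1]{MS}. For perfect
$A$ we get
\[
 \Der_k(B)\simeq\Der_R(B)\oplus\Der_k\big(R,\Ctd_k(B,B)\big)
\]
as $R$-modules, with no condition on the cocycle defining $B$. We do not claim
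that the second summand is a Lie subalgebra, as it is in \cite[Th.~4.2]{P}.

\subsection{Lie and associative algebras}
Let $A$ be perfect. Suppose that $B$ is a Lie algebra over $R$ and $N$ is a
module, with $n\cdot b=-b\cdot n$, or that $B$ is an associative $R$-algebra
and $N$ is a bimodule. Inner derivations are $R$-linear, so \eqref{dec}
compares the first cohomology over $k$ with that over $R$:
\[
 H^1_k(B,N)\simeq H^1_R(B,N)\oplus\Der_k\big(R,\Ctd_k(B,N)\big).
\]
In \cite[\S\S3.2, 3.3]{NP} the first summand is shown to vanish in several
cases, by arguments that do not involve $\pi$. The descriptions of $H^1$ given
there are therefore valid for every \'etale covering.

\end{document}
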